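\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\L{\mathbf L}
\def\U{\mathcal U}
\def\V{\mathcal V}
\def\K{\mathcal K}
\def\B{\mathcal B}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\M{\mathcal M}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\Re{\operatorname{Re}}

\title[Instability of traffic equilibria]{Instability of the Nash Equilibrium and Persistent Oscillations for Traffic Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drivers on a Lighthill--Whitham--Richards road choose their departure times, and revise them from day to day in search of a lower cost. We study the evolution equation introduced by Bressan, Liu, Shen and Yu, whose simulations suggested that the Nash equilibrium may be unstable. For every concave flux with Lipschitz speed and every road length, we exhibit smooth costs for which (i) the equilibrium is nonlinearly unstable, and (ii) the solution with generic initial data never converges. Instability is also proved for a linear departure cost with a mild convex arrival penalty. For imitation dynamics, including the replicator equation, instability and generic non-convergence hold with no smallness condition on the costs. All results assume that the road is short compared with the rush hour, or that the flux is triangular.
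\end{abstract}

\maketitle

\section{Introduction}

A Nash equilibrium describes actual traffic only if the daily adjustments of the drivers lead to it. For the conservation law model of \cite{LW,R} with departure time choice, Bressan and Han proved that an equilibrium exists and is unique on a single road \cite{BH1}, and that one exists on a general network \cite{BH}. The second paper closes by noting that dynamic stability is unresolved even for one group of drivers on one road. Simulations by Bressan, Liu, Shen and Yu \cite{BLSY} pointed to instability. Recently Bressan, Harmon and Marconi \cite{BHM} proved that the integro-differential equation used in these simulations is well posed, and asked whether its solutions approach the equilibrium or keep oscillating. We show that in general they do not approach it.

Consider a road of length $L$, where the density of cars satisfies
\begin{equation}\label{claw}
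\rho_t+[\rho\,v(\rho)]_x=0,\qquad x\in[0,L].
\end{equation}
Cars in excess of the capacity wait in a queue at the entrance. A population of size $G$ departs within a compact time window $I$, which may be arbitrarily large. The set of departure rates is
$$\U=\Big\{u\in\L^1(I)\,;\ u\ge0,\ \int_I u=G\Big\}.$$
Capital letters denote primitives, so that $U(t)=\int_{-\infty}^t u$. A driver leaving at time $t$ arrives at a time $\tau^u(t)$ and pays
$$\Phi^u(t)=\vp(t)+\psi(\tau^u(t)).$$

\begin{definition}
A rate $u^*\in\U$ is a {\bf Nash equilibrium} if $\Phi^{u^*}(t)=\min_I\Phi^{u^*}$ for a.e.\ $t$ such that $u^*(t)>0$.
\end{definition}

Let $\theta\ge0$ count the days, and let a dot denote $\partial_\theta$. In the model of \cite{BLSY,BHM}, drivers jump to cheaper departure times at a rate proportional to the saving:
\begin{equation}\label{smith}
\dot u(t)=\int_I u(s)\big[\Phi^u(s)-\Phi^u(t)\big]_+ds-u(t)\int_I\big[\Phi^u(t)-\Phi^u(s)\big]_+ds .
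\end{equation}
This is a continuous version of Smith's dynamics \cite{Smith}. Alternatively, drivers may copy the departure times of other drivers who did better. This leads to
\begin{equation}\label{imit}
\dot u(t)=u(t)\int_I u(s)\,r\big(t,s,\Phi^u(s)-\Phi^u(t)\big)\,ds ,
\end{equation}
where $r$ is a net imitation rate \cite{Sand}. The choice $r(t,s,x)=x$ gives the replicator equation, which is the multiplicative weights algorithm in continuous time. A Nash equilibrium is a steady state of both equations.

\begin{definition}\label{def:unst}
An equilibrium $u^*$ is {\bf unstable} if there exist $\delta_0,C>0$ such that, for every small $\alpha>0$, some solution satisfies
$$\|u(0)-u^*\|_{\L^\infty}\le\alpha,\qquad \|U(\theta)-U^*\|_{\L^\infty}\ge\delta_0\quad\hbox{for some }\theta\le C|\ln\alpha| .$$
\end{definition}

The perturbation is thus small in a strong norm, while its effect is visible in the cumulative distribution. We prove three theorems, for roads that are short compared with the rush hour. By scaling, this is the same as a long rush hour on a given road.
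\begin{itemize}
\item If $\psi$ is strictly convex and $\vp'+\psi'$ is small, the equilibrium is unstable for \eqref{smith}. Moreover, for a residual set of initial data the solution has no limit as $\theta\to\infty$ (Theorem \ref{thm1}). Such costs exist for every admissible flux and every road length (Corollary \ref{cor}).
\item If the cost is the travel time plus a mild convex penalty on the arrival time, such as a quadratic one, the equilibrium is unstable for \eqref{smith} (Theorem \ref{thm2}).
\item If $\psi$ and $\vp+\psi$ are strictly convex, with no smallness condition, the equilibrium is unstable for every smooth imitation dynamics. Generic solutions do not converge to it, even weakly (Theorem \ref{thm3}).
\end{itemize}

The closest earlier results concern Vickrey's point queue \cite{V}, which corresponds to a triangular flux. Oscillations were observed numerically in \cite{dP,I08}. Instability results were obtained by Iryo \cite{I19} for the replicator dynamics, and by Guo, Yang and Huang \cite{GYH} for several adjustment processes, including Smith's. See the review in \cite{BBR}, where instability is also proved for a class of order preserving dynamics with heterogeneous drivers. Lamotte and Geroliminis \cite{LG} traced these phenomena to a failure of monotonicity of the cost map, and our identity \eqref{accr} is a linearized form of their observation. Stabilizing schemes were proposed by Jin \cite{J}. To our knowledge, no instability theorem was known for a strictly concave flux, and generic non-convergence is new also for the point queue.

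Three features of the problem shape the proofs.
\begin{itemize}
\item The right hand side of \eqref{smith} is in general not differentiable at the equilibrium, so there is no linearized equation to start from. We use invariant cones. In Theorem \ref{thm2} the nonsmooth terms are as large as the destabilizing ones, and we control them by averaging.
\item A solution that leaves an unstable equilibrium might still converge to it later. To exclude this for generic data, we estimate the difference of two arbitrary solutions near the equilibrium.
\item Equilibrium solutions of \eqref{claw} typically contain shocks \cite{BHM}. Our estimates rely only on the Lax formula, and need no regularity of the density.
\end{itemize}

Section 2 contains the estimates on arrival times, and Section 3 the spectral and cone lemmas. The three theorems are stated and proved in Sections 4, 5 and 6.

\section{Analysis of the traffic flow model}

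We choose units so that the capacity of the road is $1$, and make the following assumptions.
\begin{itemize}
\item[{\bf (A1)}] The flux $F(\rho)=\rho v(\rho)$ is concave and first attains its maximum value $1$ at a density $\rho^*>0$. The speed $v$ is Lipschitz continuous on $[0,\rho^*]$.
\item[{\bf (A2)}] The costs $\vp,\psi$ are of class $C^2$, with $\vp'<0$, $\psi'>0$ and $\psi''>0$. The sum $\Psi=\vp+\psi$ is strictly convex and tends to $+\infty$ as $|t|\to\infty$.
\end{itemize}
Let $g:[0,1]\to[0,\rho^*]$ be the inverse of $F$. The road will enter our estimates only through the number
\begin{equation}\label{eps}
\ve=4L\,\sup_{0<\sigma\le1}\ \frac1\sigma\Big(\frac{g(\sigma)}\sigma-\frac1{v(0)}\Big).
\end{equation}
This is finite by (A1), because $g(\sigma)/\sigma=1/v(g(\sigma))$ and $g(\sigma)\le\rho^*\sigma$. For a triangular flux $\ve=0$. If $v$ is affine, $\ve$ is four times the free travel time $L/v(0)$. We always assume $\ve\le1$.

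\subsection{Arrival times}
By the Lax formula \cite{BH,BHM}, a driver leaving at time $t$ arrives at time
$$\max_{s\le t}\Big\{s+\inf_{0<\sigma\le1}\frac{U(t)-U(s)+Lg(\sigma)}{\sigma}\Big\}.$$
Throughout the paper we subtract the constant $L/v(0)$ from arrival times. The function $\psi$ is the arrival cost in this shifted variable. Thus
\begin{equation}\label{lax}
\tau^u(t)=\max_{s\le t}\Big\{s+U(t)-U(s)+\omega\big(U(t)-U(s)\big)\Big\},
\end{equation}
$$\omega(m)=\inf_{0<\sigma\le1}\Big\{m\Big(\frac1\sigma-1\Big)+L\Big(\frac{g(\sigma)}\sigma-\frac1{v(0)}\Big)\Big\}.$$
The function $\omega$ is concave and nondecreasing. Taking $\sigma=1$ or $\sigma=2\sqrt{m/\ve}$, we find
\begin{equation}\label{om}
0\le\omega(m)\le\min\{\ve,\sqrt{\ve m}\}.
\end{equation}
Hence $\tau^u$ is continuous, and depends continuously on $U$ in the uniform norm. Moreover,
\begin{equation}\label{mono}
\tau^u(t)\ge t,\qquad \tau^u(t)-\tau^u(s)\ge U(t)-U(s)\quad\hbox{for }s\le t.
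\end{equation}
If $u=0$ on $[s,t]$, then $\tau^u(t)=\max\{\tau^u(s),t\}$.

\subsection{The equilibrium}
Let $J=[t_0,t_1]$ be the unique interval of length $G$ such that $\Psi(t_0)=\Psi(t_1)$, and call this common value $c$. We refer to $J$ as the {\it rush hour}, and always assume that it lies in the interior of $I$. Define $\tau_0$ by
$$\vp(t)+\psi(\tau_0(t))=c\quad\hbox{for }t\in J,\qquad\quad\tau_0(t)=t\quad\hbox{for }t\notin J,$$
and set
$$a(t)=\psi'(\tau_0(t)),\qquad u_0=\frac{|\vp'|}{a}\,\mathbf 1_J,\qquad\Phi_0=\max\{c,\Psi\}.$$
On $J$ we have $u_0=\tau_0'$ and $a'>0$. In the interior of $J$ we have $\tau_0(t)>t$. When $\ve=0$, the rate $u_0$ is Vickrey's equilibrium, with arrival time $\tau_0$ and cost $\Phi_0$.

\begin{lemma}\label{lem:eq}
Let $u^*$ be a Nash equilibrium, with cost $c^*=\min_I\Phi^{u^*}$. Then $\Phi^{u^*}=c^*$ on $J$. As $\ve\to0$, the rate $u^*$ remains uniformly bounded and $\|u^*-u_0\|_{\L^1}\to0$.
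\end{lemma}

\begin{proof}
{\bf 1.} Write $\tau^*,\Phi^*$ for the arrival time and the cost, and let $J^*=[s_0,s_1]$ be the subset of $I$ where $\Psi\le c^*$. Since $\Phi^*\ge\Psi$, the rate $u^*$ vanishes outside $J^*$. In particular $\tau^*(s_0)=s_0$ and $\Phi^*(s_0)=c^*$.

Suppose that $\Phi^*>c^*$ on a subinterval $]s,t]$ of $J^*$, with $\Phi^*(s)=c^*$. Then $u^*=0$ there, so that $\Phi^*(t)\le\max\{\Phi^*(s),\Psi(t)\}\le c^*$, a contradiction. Hence $\Phi^*=c^*$ on $J^*$. By \eqref{mono},
\begin{equation}\label{ubd}
u^*\le(\tau^*)'=|\vp'|/\psi'(\tau^*)\qquad\hbox{on }J^*.
\end{equation}
If $c^*<c$, then $\tau^*(s_1)=s_1$, and \eqref{ubd} gives $G\le|J^*|<|J|$, which is false. Therefore $c^*\ge c$ and $J^*\supseteq J$.

{\bf 2.} Let $\bar s$ be a maximizer in \eqref{lax} for $t=t_1$. If $\bar s<t_0$, then $\tau^*(t_1)\le t_0+G+\ve=t_1+\ve$. If $\bar s\in J$, then \eqref{om} and \eqref{mono} give $\tau^*(\bar s)\le\bar s+\ve$. In either case $c^*\le c+C\ve$.

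It follows that $J^*$ shrinks to $J$, and that the right hand side of \eqref{ubd} stays bounded and converges to $u_0$ uniformly on $J$. Hence $\int(u^*-u_0)_+\to0$. Since the two rates have the same integral, the lemma follows.
\end{proof}

The same argument shows that, for $\ve$ small, the equilibrium on the whole line constructed in \cite{BH1,BH} is supported in $I$. It is therefore also an equilibrium for the window $I$.

\subsection{Comparison of two departure rates}
For a small $\eta>0$, and for $\delta>0$, define
$$E=I\setminus[t_0+\eta,\,t_1-\eta],\qquad\V_\delta=\big\{u\in\U\,;\ \|U-U_0\|_{\L^\infty}\le\delta\big\}.$$
Given two rates $u,\tilde u$, we write
$$w=u-\tilde u,\qquad W=U-\tilde U,\qquad\chi=\Phi^u-\Phi^{\tilde u},\qquad h=1+u+\tilde u,$$
$$N=\|w/h\|_{\L^\infty},\qquad D=\int_E|w| .$$
We denote by $\|W\|$ the norm of $W$ in $C(J)$. Constants in $O(\cdot)$ never depend on $\eta,\delta,\ve$. In this section and in Section 4 they depend only on $I$, $G$, $\psi$ and $\max_I|\vp'|$.

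\begin{lemma}\label{lem:comp}
For all nonnegative $u,\tilde u\in\L^1(I)$,
\begin{equation}\label{lip}
|\tau^u-\tau^{\tilde u}|\le\|w\|_{\L^1}+4\ve N .
\end{equation}
Moreover, for every small $\eta>0$ and all sufficiently small $\delta\le\eta$, the following holds. If $\ve\le\delta$ and $u,\tilde u\in\V_\delta$, then
\begin{equation}\label{near}
\|\Phi^u-\Phi_0\|_{\L^\infty(I)}=O(\delta),\qquad\int_Eu=O(\eta),
\end{equation}
\begin{equation}\label{main}
\|\chi-aW\|_{\L^\infty(I)}=O(D+\eta N).
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} Fix $t\in I$, and let $\bar s$ be a maximizer in \eqref{lax} for $u$. Put $m=U(t)-U(\bar s)$ and $\tilde m=\tilde U(t)-\tilde U(\bar s)$. Using $\bar s$ as a competitor for $\tilde u$, we obtain
$$\tau^u(t)-\tau^{\tilde u}(t)\le W(t)-W(\bar s)+\omega(m)-\omega(\tilde m).$$
Since $\tau^u(t)\ge t$, we have $t-\bar s\le m+\omega(m)$. If $\tilde m<m$, concavity and \eqref{om} yield
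$$\omega(m)-\omega(\tilde m)\le\frac{\omega(m)}m(m-\tilde m)\le\frac{\omega(m)}m\,N\,(t-\bar s+2m)\le4\ve N.$$
If $\tilde m\ge m$, the left hand side is nonpositive. Exchanging $u$ and $\tilde u$ gives \eqref{lip}.

{\bf 2.} Let $u\in\V_\delta$ and $\ve\le\delta$. By \eqref{lax} we have $|\tau^u-\tau_0|\le3\delta$. The first bound in \eqref{near} follows, and the second holds because $u_0$ is bounded and vanishes outside $J$. Applying \eqref{mono} to $\tau_0$, we find
$$\tau_0(t)-3\delta\le\tau^u(t)\le\bar s+U_0(t)-U_0(\bar s)+3\delta\le\tau_0(t)-\big(\tau_0(\bar s)-\bar s\big)+3\delta .$$
Hence $\tau_0(\bar s)-\bar s\le6\delta$. For $\delta$ small this forces $\bar s\in E$. Since $\int w=0$, it follows that $|W(\bar s)|\le D$. By step 1 and symmetry,
$$|\tau^u-\tau^{\tilde u}-W|\le D+4\ve N .$$
Finally, $\chi=(a+O(\delta))(\tau^u-\tau^{\tilde u})$ and $\|w\|_{\L^1}=O(N)$. This proves \eqref{main}.
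\end{proof}

Outside $J$ one has $|W|\le D$. Under the assumptions of \eqref{main} we thus have
\begin{equation}\label{chib}
\|\chi\|_{\L^\infty}=O\big(\|W\|+D+\eta N\big)=O(N).
\end{equation}

We shall always perturb a rate $\tilde u\in\V_\delta$ in the same way. Given $f\in C(J)$ with $\int_Jf=0$, extend $f/u_0$ to a continuous function $\hat f$ on $I$ with the same sup norm. For $\alpha>0$ small, set
\begin{equation}\label{pert}
u=\tilde u\cdot\Big(1+\alpha\hat f-\frac\alpha G\int_I\tilde u\hat f\Big)\in\U .
\end{equation}
Then $N=O(\alpha)$ and $D=O(\eta\alpha)$, with constants that also depend on $\|\hat f\|_{\L^\infty}$. As $\delta\to0$,
\begin{equation}\label{pert2}
\frac{W(t)}\alpha\ \to\ \int_{t_0}^tf\qquad\hbox{uniformly for }t\in J,\ \tilde u\in\V_\delta .
\end{equation}

\section{Expanding cones}

Let $K$ be a continuous, symmetric, strictly positive function on $J\times J$. Let $a\in C^1(J)$ be any function with $a,a'>0$. Define
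\begin{equation}\label{Bdef}
\K\chi(t)=\int_JK(t,s)\big(\chi(t)-\chi(s)\big)ds,\qquad\B W(t)=-\int_{t_0}^t\K(aW) .
\end{equation}
The operator $\B$ is compact on $C(J)$.

\begin{lemma}\label{lem:spec}
The operator $\B$ has an eigenvalue with strictly positive real part.
\end{lemma}

The Phragm\'en--Lindel\"of argument below goes back to Keldysh \cite{GK}. We use the following classical bound \cite[Section XI.9]{DS}. If a compact operator $\mathcal L$ on a Hilbert space has no nonzero eigenvalue, and its singular values lie in $\ell^p$, then $\|(1-\zeta\mathcal L)^{-1}\|\le C\exp(C|\zeta|^p)$ for all $\zeta\in\mathbb C$.

\begin{proof}
{\bf 1.} Let $H$ be the space of complex functions in $\L^2(J)$ with mean zero. On $H$ the operator $\K$ is self-adjoint and uniformly positive. Hence $(w_1,w_2)=\int_J(\K^{-1}w_1)\overline{w_2}$ is an equivalent inner product, which we use from now on.

For $w\in H$, put $W(t)=\int_{t_0}^tw$ and $\mathcal Lw=-\K(aW)$. Since $W$ vanishes at both endpoints,
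\begin{equation}\label{accr}
\Re(\mathcal Lw,w)=-\Re\int_JaW\,\overline{W'}=\frac12\int_Ja'|W|^2>0\qquad\hbox{for }w\ne0 .
\end{equation}
Thus $\mathcal L$ is injective, and all its eigenvalues have positive real part. They are also eigenvalues of $\B$. It remains to show that $\mathcal L$ has at least one.

{\bf 2.} Assume it has none. The singular values of $\mathcal L$ are $O(1/n)$, as for the operator of integration. Therefore $R(\zeta)=(1-\zeta\mathcal L)^{-1}$ is an entire function of order at most $5/4$. By \eqref{accr}, $\|R(\zeta)\|\le2$ on the rays $\arg\zeta=\pm2\pi/3$.

{\bf 3.} Let $\zeta\ge1$ be real, let $f\in H$ be real valued, and let $w=R(\zeta)f$. Multiplying the equation $W'+\zeta\K(aW)=f$ by the sign of $W$, we obtain
\begin{equation}\label{kato}
|W|'+\zeta\,\K(a|W|)\le|f|\qquad\hbox{a.e.}
\end{equation}
Set $A=\max_t a(t)\int_JK(t,s)\,ds$ and $\phi(t)=e^{-A\zeta(t_1-t)}$. Multiply \eqref{kato} by $1-\phi\ge0$ and integrate. Since $\K$ is symmetric and vanishes on constants,
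$$\int_J|f|\ \ge\ \zeta\int_J|W|\,\big(A\phi-a\,\K\phi\big)\ \ge\ \min a\cdot\min K\cdot\Big(\zeta\int_J\phi\Big)\int_J|W| .$$
The factor $\zeta\int_J\phi$ is bounded below for $\zeta\ge1$. Hence $\|W\|_{\L^1}\le C\|f\|_{\L^1}$. The equation now gives $\|W\|_{\L^\infty}\le\|w\|_{\L^1}\le C\zeta\|f\|_{\L^1}$, and then $\|R(\zeta)\|\le C\zeta^2$.

{\bf 4.} The three rays $\arg\zeta=0,\pm2\pi/3$ bound sectors of opening $2\pi/3$, and $5/4<3/2$. By the Phragm\'en--Lindel\"of theorem, $R$ has polynomial growth in the whole plane. Thus $R(\zeta)=\sum\zeta^n\mathcal L^n$ is a polynomial, and $\mathcal L$ is nilpotent. This contradicts its injectivity.
\end{proof}

\begin{definition}
Let $\F$ be a Lipschitz vector field on a Banach space, with $\F(0)=0$ and flow $\Sigma_\theta$. We say that $\F$ has an {\bf expanding cone} if there are seminorms $p,q$, whose sum is equivalent to the norm, and constants $T>0$, $\Lambda>1$, $\gamma<1$, such that
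$$q(x)\le p(x)\quad\Longrightarrow\quad p(\Sigma_Tx)\ge\Lambda\,p(x),\qquad q(\Sigma_Tx)\le\gamma\,p(\Sigma_Tx).$$
\end{definition}

The operator $\B$ has an expanding cone. Indeed, let $\Pi$ be the spectral projection onto its finitely many eigenvalues with maximal real part. Take $p(W)=\|\Pi W\|$, $q(W)=\|W-\Pi W\|$, and $T$ large. The real or the imaginary part of a corresponding eigenfunction gives a function $W_1$ with
\begin{equation}\label{W1}
W_1\in C^1(J),\qquad W_1(t_0)=W_1(t_1)=0,\qquad q(W_1)=0<p(W_1).
\end{equation}

The next lemma is a version of the usual cone argument, in which errors are measured by an auxiliary quantity $S$.

\begin{lemma}\label{lem:cone}
Let $\F$ have an expanding cone, and let $C_0\ge1$. There exist $\eta_0>0$, $\Lambda_1>1$ and $C_1$ with the following property. Assume that a $C^1$ curve $x$ and a Lipschitz function $S\ge0$ satisfy
$$\|\dot x-\F(x)\|\le\eta_0S,\qquad\dot S\le C_0\|x\|+\eta_0S\qquad\hbox{on }[0,\bar\theta],$$
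$$q(x(0))\le p(x(0)),\qquad S(0)\le C_0\,p(x(0)).$$
Then, whenever $nT\le\theta\le\min\{(n+1)T,\bar\theta\}$,
$$p(x(nT))\ge\Lambda_1^n\,p(x(0)),\qquad S(\theta)\le C_1\,p(x(nT)).$$
\end{lemma}

\begin{proof}
Write $x_n=x(nT)$ and $p_n=p(x_n)$. Suppose that $q(x_n)\le p_n$ and $S(nT)\le Ap_n$, where $C_0\le A\le1/\eta_0$. Gronwall's lemma, applied to $\|x\|+\eta_0S$, gives $\|x\|\le Cp_n$ on the next interval of length $T$. In turn, on this interval
$$S\le(e^{\eta_0T}A+C)\,p_n,\qquad\hbox{and}\qquad\|x_{n+1}-\Sigma_Tx_n\|\le C\eta_0A\,p_n .$$
Here $C$ is independent of $A$ and $\eta_0$. Fix $1<\Lambda_1<\Lambda$. Choose $A$ so large that $A+C<\Lambda_1A$, and then $\eta_0$ small. We obtain
$$p_{n+1}\ge\Lambda_1p_n,\qquad q(x_{n+1})\le p_{n+1},\qquad S((n+1)T)\le Ap_{n+1}.$$
The lemma follows by induction.
\end{proof}

\section{Persistent oscillations}

Write \eqref{smith} as $\dot u=P-uQ$. By \eqref{lip}, the nonnegative functions $P$ and $Q$ depend on $u\in\L^\infty$ in a locally Lipschitz way. They are uniformly bounded on $\U$, and $\int u$ is conserved. Hence \eqref{smith} generates a global semiflow on $\U\cap\L^\infty$. We give this complete metric space the $\L^\infty$ distance. For well posedness on the whole line, see \cite{BHM}.

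\begin{theorem}\label{thm1}
{\bf (generic non-convergence).} Fix $G$, the intervals $J$ and $I$, and an arrival cost $\psi\in C^2$ with $\psi',\psi''>0$. There exists $\kappa>0$ with the following property. Let $\vp$ be any departure cost such that (A2) holds, the rush hour is $J$, and
$$|\vp'+\psi'|\le\kappa\qquad\hbox{on }I.$$
Then there exist $\ve_0,\delta_0>0$ such that, on every road satisfying (A1) with $\ve\le\ve_0$:
\begin{itemize}
\item[(i)] The Nash equilibrium $u^*$ is unstable for \eqref{smith}.
\item[(ii)] For a residual set of initial data in $\U\cap\L^\infty$, the solution of \eqref{smith} has no limit in $\L^1$ as $\theta\to\infty$, and
$$\limsup_{\theta\to\infty}\|u(\theta)-u^*\|_{\L^1}\ge\delta_0 .$$
\end{itemize}
\end{theorem}

An example is $\psi(t)=e^t$ and $\vp(t)=\kappa't^2-e^t$, with $\kappa'>0$ small.

\begin{corollary}\label{cor}
For every flux satisfying (A1) and every length $L$, there are smooth costs satisfying (A2), a number $G$ and a window $I$ for which (i) and (ii) hold.
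\end{corollary}

\begin{proof}
Apply the theorem to the example, on a road of length $L/\ell$ with $\ell$ large. Then multiply the length, $G$ and $I$ by $\ell$, and replace the costs by $\ell\vp(t/\ell)$ and $\ell\psi(t/\ell)$. By \eqref{lax}, solutions $u(\theta,t)$ of \eqref{smith} become solutions $u(\ell^2\theta,t/\ell)$.
\end{proof}

The proof of the theorem rests on an estimate for the difference of two solutions, which holds for all costs satisfying (A2). Set
$$\Delta(s,t)=[\Phi^u(s)-\Phi^u(t)]_+,\qquad d(s,t)=\Delta(s,t)-[\Phi^{\tilde u}(s)-\Phi^{\tilde u}(t)]_+,$$
$$S=N+\eta^{-1/2}D .$$
Notice that $D+\eta N\le\sqrt\eta\,S$.

\begin{lemma}\label{lem:diff}
Given a small $\eta>0$, let $\delta$ be sufficiently small and $\ve\le\delta$. As long as two solutions $u,\tilde u$ of \eqref{smith} remain in $\V_\delta$, one has
\begin{equation}\label{d1}
\dot w(t)=\int_J\Big(\tilde u(s)\,d(s,t)-\tilde u(t)\,d(t,s)\Big)ds+O(\sqrt\eta\,S)\,h(t)\qquad\hbox{for }t\in J,
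\end{equation}
\begin{equation}\label{d2}
\int_E|\dot w|=O(\sqrt\eta\,S),\qquad\quad\dot S\le O\big(\|W\|+\sqrt\eta\,S\big).
\end{equation}
\end{lemma}

\begin{proof}
{\bf 1.} Subtracting the two equations gives
\begin{equation}\label{four}
\dot w(t)=\int_Iw(s)\Delta(s,t)\,ds-w(t)Q(t)+\int_I\tilde u(s)\,d(s,t)\,ds-\tilde u(t)\int_Id(t,s)\,ds,
\end{equation}
where $Q(t)=\int_I\Delta(t,s)\,ds$. We always have $\Delta=O(1)$ and $d=O(N)$, by \eqref{chib}.

If $s\in J$, then \eqref{near} yields two further facts. First, $\Delta(s,t)=O(\eta)$ for every $t\in I$. Second, $d(s,t)=0$ unless $\Phi_0(t)\le c+O(\delta)$. For $\delta$ small, the last condition confines $t$ to a set $J'\supset J$ with $|J'\setminus J|\le\eta$.

{\bf 2.} Let $t\in J$. The first term in \eqref{four} is $O(D+\eta N)$, and the second is $O(\eta N)h(t)$. In the third term, the points $s\notin J$ contribute $O(\eta N)$, by \eqref{near}. In the fourth, they contribute $O(\eta N)\tilde u(t)$, because only $s\in J'$ matters. This proves \eqref{d1}.

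{\bf 3.} By the same facts, all terms in \eqref{four} have norm $O(\eta N)$ in $\L^1(E)$, except for
$$\int_Ew(s)\Delta(s,t)\,ds-w(t)Q(t).$$
This expression has norm $O(D)$, which proves the first bound in \eqref{d2}. Its contribution to $\dot D$ is nonpositive, because
$$\int_E\int_E|w(s)|\,\Delta(s,t)\,ds\,dt\le\int_E|w(s)|\,Q(s)\,ds .$$
Therefore $\dot D\le O(\eta N)$.

{\bf 4.} Let $\tilde P,\tilde Q$ be the coefficients corresponding to $\tilde u$. We have
$$\dot w=P-\tilde P-wQ-\tilde u(Q-\tilde Q),\qquad\dot h\ge-hQ-\tilde u|Q-\tilde Q| .$$
Since $|w|\le h$ and $\tilde u\le h$, it follows that
$$\partial_\theta\frac{|w|}h\le|P-\tilde P|+2|Q-\tilde Q|=O\big(\|\chi\|_{\L^\infty}+D+\eta N\big).$$
By \eqref{chib}, $\dot N\le O(\|W\|+D+\eta N)$. Together with step 3, this proves the second bound in \eqref{d2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
{\bf 1.} Let $\B$ be the operator \eqref{Bdef} with $K\equiv1$ and with $\psi'$ in place of $a$. It does not depend on $\vp$. The assumption on $\vp$ implies
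$$\tau_0(t)=t+O(\kappa),\qquad a=\psi'+O(\kappa),\qquad u_0=1+O(\kappa)\qquad\hbox{on }J.$$
Consider two solutions such that, on some interval of days, $u\in\V_\delta$ and $\|\tilde u-u_0\|_{\L^1}\le\delta$. In \eqref{d1}, replace $\tilde u$ by $1$. This creates an error of norm $O((\kappa+\delta)S)$ in $\L^1(J)$. The positive parts now cancel:
$$d(s,t)-d(t,s)=\chi(s)-\chi(t).$$
We use \eqref{main}, integrate in $t$, and bound $\dot W(t_0)$ by \eqref{d2}. The result is
\begin{equation}\label{lin}
\|\dot W-\B W\|=O\big((\kappa+\sqrt\eta)S\big),\qquad\dot S\le O\big(\|W\|+\sqrt\eta\,S\big).
\end{equation}

{\bf 2.} Suppose that $\|\tilde u(\theta)-u_0\|_{\L^1}\le\delta$ for all $\theta\ge0$. Define $u(0)$ from $\tilde u(0)$ by \eqref{pert}, with $f=W_1'$ and $W_1$ as in \eqref{W1}. For $\delta$ small, \eqref{pert2} gives
$$q(W(0))\le p(W(0)),\qquad p(W(0))\ge\alpha\,p(W_1)/2,\qquad S(0)=O(\alpha).$$
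The constants here and in \eqref{lin} are uniform for $\kappa$ small. They determine $C_0$, and hence $\eta_0$, in Lemma \ref{lem:cone}.

Fix $\kappa$ and $\eta$ so small that this lemma applies to \eqref{lin}. Given $\vp$, fix $\delta$ as required above. Finally, choose $\ve_0\le\delta$ so that every equilibrium satisfies $\|u^*-u_0\|_{\L^1}\le\delta/2$, using Lemma \ref{lem:eq}.

As long as $u\in\V_\delta$, the sequence $p(W(nT))$ grows geometrically. But $\|W\|\le2\delta$. Hence, for every small $\alpha>0$,
\begin{equation}\label{exit}
u\hbox{ leaves }\V_\delta\hbox{ within a time }O(|\ln\alpha|).
\end{equation}
Taking $\tilde u\equiv u^*$ proves (i), with $\delta_0=\delta/2$.

{\bf 3.} Let $\U^+$ be the set of rates in $\U\cap\L^\infty$ with positive essential infimum. This set is open, dense and forward invariant. On $\U^+$, \eqref{smith} is a locally Lipschitz differential equation in an open subset of an affine Banach space. Its time-$n$ map is therefore continuous and open.

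Let $Z\subset\U^+$ be the set of initial data whose solution satisfies $\|u(\theta)-u_0\|_{\L^1}\le\delta$ for all $\theta\ge0$. This set is relatively closed, and by \eqref{exit} it has empty interior. Its preimages under the time-$n$ maps are thus nowhere dense.

Every solution starting in $\U^+$ outside these countably many preimages satisfies $\|u(\theta)-u_0\|_{\L^1}>\delta$ for arbitrarily large $\theta$. This proves the inequality in (ii).

{\bf 4.} If such a solution had a limit $\bar u$ in $\L^1$, then $\bar u$ would be a steady state. Multiplying \eqref{smith} by $\Phi^{\bar u}$ and integrating, we would get
$$\int_I\int_I\bar u(t)\,[\Phi^{\bar u}(t)-\Phi^{\bar u}(s)]_+^2\,ds\,dt=0 .$$
Hence $\bar u$ would be a Nash equilibrium, and $\|\bar u-u_0\|_{\L^1}\le\delta/2$. This contradicts step 3.
\end{proof}

\section{Linear departure costs}

In the engineering literature the cost is usually the travel time plus a penalty depending on the arrival time. This corresponds to
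\begin{equation}\label{eng}
\vp(t)=-t,\qquad\psi(t)=t+\kappa B(t).
\end{equation}
Here $u_0=1/a$ on $J$. The variation of $a$ causes the instability, while the variation of $u_0$ makes \eqref{smith} nonsmooth. The two effects now have the same size, so the previous argument does not apply.

\begin{theorem}\label{thm2}
{\bf (instability for mild penalties).} Let $B\in C^2$ satisfy $B''>0$, $\inf B'>-\infty$, and $B(t)\to+\infty$ as $|t|\to\infty$. Assume that on the rush hour
\begin{equation}\label{pinch}
\max_JB''\le10\,\min_JB'' .
\end{equation}
For every sufficiently small $\kappa>0$ there exists $\ve_0>0$ such that the following holds. On every road satisfying (A1) with $\ve\le\ve_0$, the Nash equilibrium for the costs \eqref{eng} is unstable for \eqref{smith}.
\end{theorem}

The interval $J$ does not depend on $\kappa$. Condition \eqref{pinch} holds for every $G$ if the penalty is quadratic on $J$. It holds for every $B$ if $G$ is small.

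Let $H$ now be the real space of functions in $\L^2(J)$ with mean zero. For $w\in H$, put $W(t)=\int_{t_0}^tw$ and $z=aW$, and define
$$\F(w)(t)=\int_J\Big(u_0(s)[z(s)-z(t)]_+-u_0(t)[z(t)-z(s)]_+\Big)ds .$$
This is a Lipschitz, positively homogeneous vector field on $H$. We write $w=w^1+w^\perp$, where $w^1$ is the first Fourier harmonic of $w$ on $J$.

\begin{lemma}\label{lem:avg}
For $\kappa$ small, $\F$ has an expanding cone, with $p(w)=\|w^1\|$ and $q(w)=\|w^\perp\|/\varrho$ for some $\varrho>0$.
\end{lemma}

\begin{proof}
{\bf 1.} After rescaling $t$ and $\theta$, we can take $J=[0,2\pi]$ and replace $ds$ by $ds/2\pi$ in the definition of $\F$. Let $b$ be the function $B'$ in the new variable, so that $0<\max b'\le10\min b'$. Then
$$a=1+\kappa b+O(\kappa^2),\qquad u_0=1-\kappa b+O(\kappa^2).$$
Write $[f]=f(t)-f(s)$. From the identity
$$u_0(t)\,[z(t)-z(s)]_+-u_0(s)\,[z(s)-z(t)]_+=\frac{u_0(t)+u_0(s)}2\,[z]+\frac{[u_0]}2\,\big|[z]\big|$$
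we obtain $\F(w)=\F_0w+\kappa\big(\mathcal Aw+\G(w)\big)+O(\kappa^2\|w\|)$, where
$$\F_0w=-\frac1{2\pi}\int[W]\,ds,\qquad\G(w)=\frac1{4\pi}\int[b]\,\big|[W]\big|\,ds,$$
$$\mathcal Aw=\frac1{2\pi}\int\Big(\frac{b(t)+b(s)}2\,[W]-[bW]\Big)ds .$$
If $w=\sum_{k\ne0}w_ke^{ikt}$, the unitary group $e^{\theta\F_0}$ multiplies $w_k$ by $e^{i\theta/k}$. For each fixed $T$, Duhamel's formula gives
\begin{equation}\label{duh}
e^{-T\F_0}\,\Sigma_Tw=w+\kappa T\,\M_T(w)+O_T(\kappa^2\|w\|),
\end{equation}
$$\M_T(w)=\frac1T\int_0^Te^{-\theta\F_0}(\mathcal A+\G)\big(e^{\theta\F_0}w\big)\,d\theta .$$

{\bf 2.} Let $\|w^1\|=1$ and $\|w^\perp\|\le\varrho\le1$. Then
$$\G(w)=\G(w^1)+\G'(w^1)w^\perp+o(\varrho),$$
$$\G'(w^1)w^\perp=\frac1{4\pi}\int[b]\,\operatorname{sign}[W^1]\;[W^\perp]\,ds .$$
The remainder is uniform. Indeed, its integrand is $O(\varrho)$, and vanishes outside the set of pairs $(t,s)$ where $|[W^1]|\le C\varrho$. The measure of this set tends to zero with $\varrho$.

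The operators $\mathcal A$ and $\G'(w^1)$ are compact, and the second depends continuously on $w^1$. Along the circle $e^{\theta\F_0}w^1$, both $\G$ and $\G'$ are continuous $2\pi$-periodic functions of $\theta$. We approximate them, and $\mathcal A$, uniformly by trigonometric polynomials in $\theta$ involving finitely many harmonics in $t$. This shows that their averages converge in norm as $T\to\infty$, uniformly in $w^1$. Only the terms with zero total frequency survive.
\begin{itemize}
\item The frequencies $1/k$ are distinct. Hence only the diagonal entries $\mu_k$ of $\mathcal A$ survive.
\item Since $\G$ is even, $\G(e^{\theta\F_0}w^1)$ has only even integer frequencies. None of these equals $1/k$, so this term averages to zero.
\item Since $\G'$ is odd, its entry from the harmonic $l$, with $|l|\ge2$, to the harmonic $k$ survives only if $1/k-1/l$ is an odd integer. This means $(k,l)=\pm(2,-2)$.
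\end{itemize}
We conclude that
\begin{equation}\label{avg}
\|\M_T(w)-\M(w)\|\le\varrho\,e_1(\varrho)+e_2(T),
\end{equation}
where $e_1(\varrho)\to0$ as $\varrho\to0$ and $e_2(T)\to0$ as $T\to\infty$. The positive harmonics of $\M(w)$ have the form
$$\M(w)_k=\mu_kw_k\quad(k\ne2),\qquad\quad\M(w)_2=\mu_2w_2+\nu\,\frac{w_1}{|w_1|}\,\overline{w_2}\,.$$

{\bf 3.} We now compute the coefficients. For $w=e^{ikt}$ we have $W=(e^{ikt}-1)/ik$. By symmetry in $(t,s)$, the first term in $\mathcal A$ contributes a purely imaginary number to $\mu_k$. The second term yields
$$\lambda_k\doteq\Re\mu_k=-\frac1{2\pi k}\int b\sin kt\,dt=\frac1{2\pi k^2}\int b'\,(1-\cos kt)\,dt .$$
For $k\ge2$ one has $1-\cos kt<k^2(1-\cos t)$ a.e. Hence $0<\lambda_k<\lambda_1$, and $\lambda_k\to0$. In addition,
\begin{equation}\label{gap}
\lambda_1-\lambda_2=\frac1{4\pi}\int b'\,(1-\cos t)^2dt\ \ge\ \frac34\min b' .
\end{equation}

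Along the circle, $\operatorname{sign}[W^1]$ equals $\operatorname{sign}\Re\big(-iw_1e^{i\theta}[e^{it}]\big)$. Its Fourier coefficient of $e^{i\theta}$ is
$$-\frac{2i}\pi\,\frac{w_1}{|w_1|}\,\frac{[e^{it}]}{|[e^{it}]|}\,.$$
Therefore, symmetrizing twice in $(t,s)$,
\begin{align*}
\nu&=\frac1{8\pi^3}\iint e^{-2it}\,[b]\,\frac{[e^{it}]}{|[e^{it}]|}\,[e^{-2it}]\,ds\,dt\\
&=\frac1{8\pi^3}\iint b(t)\,\frac{[e^{it}]}{|[e^{it}]|}\,[e^{-2it}]^2\,ds\,dt .
\end{align*}
With $s=t+\sigma$, the last integral in $s$ equals
$$4i\,e^{-3it}\int_0^{2\pi}e^{-3i\sigma/2}\sin^2\sigma\,d\sigma=\frac{128}{21}\,e^{-3it}.$$
An integration by parts gives
\begin{equation}\label{nu}
|\nu|=\frac{16}{63\pi^3}\Big|\int b'\,(1-e^{-3it})\,dt\Big|\ \le\ \frac{128}{63\pi^3}\max b'\ <\ 0.07\,\max b' .
\end{equation}
By \eqref{pinch}, \eqref{gap} and \eqref{nu},
$$\lambda'\doteq\max\Big\{\lambda_2+|\nu|,\ \sup_{k\ge3}\lambda_k\Big\}<\lambda_1 .$$

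{\bf 4.} We have $\langle\M(w),w^1\rangle=\lambda_1$ and $\langle\M(w),w^\perp\rangle\le\lambda'\|w^\perp\|^2$. Put $\beta=(\lambda_1-\lambda')/4$. Choose $\varrho$, and then $T$, so that the right hand side of \eqref{avg} is at most $\varrho\beta$. By \eqref{duh},
$$p(\Sigma_Tw)\ge1+\kappa T(\lambda_1-\beta)-C\kappa^2,\qquad q(\Sigma_Tw)\le1+\kappa T(\lambda'+\beta)+C\kappa^2 ,$$
with $C$ independent of $\kappa$. For $\kappa$ small, these inequalities and the homogeneity of $\F$ prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
{\bf 1.} Fix $\kappa$ as in Lemma \ref{lem:avg}. We apply Lemma \ref{lem:diff} with $\tilde u\equiv u^*$. By Lemma \ref{lem:eq}, $u^*$ is uniformly bounded, and for $\ve$ small we have $u^*\in\V_{\delta/2}$ and $\|u^*-u_0\|_{\L^2}\le\delta$.

Let $\bar\theta$ be the first day on which $\|w\|_{\L^\infty}=\delta_1\doteq\delta/(2+2|I|)$. Up to that day, $u\in\V_\delta$ and $h=O(1)$. Since $\Phi^{u^*}$ is constant on $J$,
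$$d(s,t)=[\chi(s)-\chi(t)]_+\qquad\hbox{for }s,t\in J.$$
Let $x\in H$ be the restriction of $w$ to $J$, minus its mean. Its primitive differs from $W$ by $O(D)$. Hence \eqref{main}, \eqref{d1} and \eqref{d2} give
$$\|\dot x-\F(x)\|_{\L^2}=O(\sqrt\eta\,S),\qquad\dot S\le O\big(\|x\|_{\L^2}+\sqrt\eta\,S\big).$$

{\bf 2.} Define $u(0)$ by \eqref{pert}, with $f(t)=\cos(2\pi(t-t_0)/G)$. Then $S(0)=O(\alpha)$, and $x(0)/\alpha$ is close to $f$ in $\L^2$ when $\delta$ is small. We can thus choose $\eta$, $\delta$ and $\ve_0$, in this order, so that Lemma \ref{lem:cone} applies on $[0,\bar\theta]$.

Since $p(x(nT))$ grows geometrically, $\bar\theta=O(|\ln\alpha|)$. Let $nT\le\bar\theta<(n+1)T$. Then
$$\delta_1\le C\,S(\bar\theta)\le CC_1\,p(x(nT))\le C'\,\|W(nT)\| .$$
The last inequality follows by integrating by parts in the first Fourier coefficient. The constant $C'$ does not depend on $\alpha$, and the theorem is proved.
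\end{proof}

\section{Imitation dynamics}

In \eqref{imit} we assume that $r\in C^2(I\times I\times\R)$, and that
\begin{equation}\label{r}
r(t,s,x)=-r(s,t,-x),\qquad r(t,s,0)=0,\qquad k(t,s)\doteq\partial_xr(t,s,0)>0 .
\end{equation}
The first condition expresses the conservation of drivers, and makes $k$ symmetric. The dependence on $(t,s)$ allows drivers to imitate mostly those with a similar schedule.

Fix any $\bar u\in\U$, and consider the complete metric space
$$Y(\bar u)=\big\{y\in C(I)\,;\ \bar ue^y\in\U\big\}.$$
With $u=\bar ue^y$, equation \eqref{imit} takes the form $\dot y=R^u$, where $R^u(t)$ is the integral in \eqref{imit}. By \eqref{lip}, this vector field is locally Lipschitz on $C(I)$. It preserves $\int u$ and is bounded on $Y(\bar u)$. Hence it generates a group of homeomorphisms of $Y(\bar u)$.

\begin{theorem}\label{thm3}
{\bf (generic non-convergence under imitation).} Let the costs satisfy (A2), let $G>0$, and let $r$ satisfy \eqref{r}. There exist $\ve_0,\delta_0>0$ such that, on every road satisfying (A1) with $\ve\le\ve_0$:
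\begin{itemize}
\item[(i)] The Nash equilibrium $u^*$ is unstable for \eqref{imit}.
\item[(ii)] For every $\bar u\in\U$ and for a residual set of $y\in Y(\bar u)$, the solution with initial data $\bar ue^y$ satisfies
$$\limsup_{\theta\to\infty}\|U(\theta)-U^*\|_{\L^\infty}\ge\delta_0 .$$
\end{itemize}
\end{theorem}

\begin{proof}
{\bf 1.} In this proof, constants may depend on the costs and on $r$. Let $u=\bar ue^y$ and $\tilde u=\bar ue^{\tilde y}$ be two solutions lying in $\V_\delta$. Put $\xi=y-\tilde y$ and $S=\|\xi\|_{\L^\infty}$. Then $|w|\le S(u+\tilde u)$, so that $N\le S$ and $D=O(\eta S)$. By Lemma \ref{lem:comp},
\begin{equation}\label{i1}
\chi=aW+O(\eta S),\qquad\|w\|_{\L^1}=O(S).
\end{equation}
Write $r^u=r(t,s,\Phi^u(s)-\Phi^u(t))$. Then
$$\dot\xi(t)=\int_Iw(s)\,r^u\,ds+\int_I\tilde u(s)\,\big(r^u-r^{\tilde u}\big)\,ds .$$
By \eqref{near}, the first integral equals
$$\int_Jw(s)\,r\big(t,s,c-\Phi_0(t)\big)\,ds+O(\eta S).$$
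The integral over $J$ is $O(\|W\|)$, after an integration by parts, and it vanishes if $t\in J$. The second integral in the formula for $\dot\xi$ is $O(\|\chi\|_{\L^\infty})$. Therefore
\begin{equation}\label{i2}
\dot S\le\|\dot\xi\|_{\L^\infty}=O\big(\|W\|+\eta S\big).
\end{equation}

{\bf 2.} For $t\in J$, the above formulas together with \eqref{near} and \eqref{i1} give
$$\dot\xi(t)=\int_J\tilde u(s)\,k(t,s)\,\big((aW)(s)-(aW)(t)\big)\,ds+O(\eta S).$$
The function multiplying $\tilde u(s)$ has sup norm and total variation $O(S)$. Integrating by parts, we can thus replace $\tilde u$ by $u_0$ with an error $O(\delta S)$. Let $\K,\B$ be the operators \eqref{Bdef}, with $K(t,s)=u_0(t)u_0(s)k(t,s)$. We obtain
$$\dot\xi=-\frac{\K(aW)}{u_0}+O(\eta S)\qquad\hbox{on }J.$$

Next, $\dot w=wR^u+\tilde u\,\dot\xi$. We have $R^u=O(\eta)$ on $J$ and $R^u=O(1)$ on $I$. Hence $wR^u$ has norm $O(\eta S)$ in $\L^1(I)$, and $\tilde u\,\dot\xi$ has norm $O(\eta S)$ in $\L^1(I\setminus J)$. The function $\K(aW)/u_0$ also has sup norm and total variation $O(S)$. Integrating $\dot w$ up to time $t$ and replacing $\tilde u$ by $u_0$ once more, we conclude that
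\begin{equation}\label{i3}
\|\dot W-\B W\|=O(\eta S).
\end{equation}

{\bf 3.} Let $\tilde u$ remain in $\V_\delta$ for all $\theta\ge0$. Define $u(0)$ by \eqref{pert}, with $f=W_1'$ and $W_1$ as in \eqref{W1}. This changes $\tilde y(0)$ by $O(\alpha)$ within $Y(\bar u)$. For $\eta$ and $\delta$ small, \eqref{pert2}, \eqref{i2} and \eqref{i3} allow us to apply Lemma \ref{lem:cone}. Hence $u$ leaves $\V_\delta$ within a time $O(|\ln\alpha|)$.

Choose $\ve_0\le\delta$ so that $u^*\in\V_{\delta/2}$, and set $\delta_0=\delta/2$. Taking $\bar u=\tilde u=u^*$ proves (i).

For any $\bar u$, the set of $y\in Y(\bar u)$ whose forward orbit stays in $\V_\delta$ is closed. By what we have just shown, it has empty interior. Its preimages under the time-$n$ homeomorphisms are nowhere dense. Every solution starting outside their union is outside $\V_\delta$ for arbitrarily large $\theta$. This proves (ii).
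\end{proof}

\begin{remark}
The theorems do not classify all instances. For \eqref{smith}, we do not know whether the equilibrium remains unstable under strong penalties, such as $\vp(t)=-t$ and $\psi(t)=e^t$ with $G$ large, a case that Theorem \ref{thm3} covers for imitation on short roads. In the setting of Theorem \ref{thm2} we have proved instability, but not generic non-convergence. For both equations, our proofs use a bounded window of departure times and leave open the case where $\ve$ is large. Finally, they do not decide whether the persistent oscillations are periodic or, as the simulations in \cite{BLSY} suggest, chaotic.
\end{remark}

\end{document}
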